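\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}\newcommand{\cZ}{\mathcal Z}
\newcommand{\hgt}{\operatorname{ht}}\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Vol}{\operatorname{Vol}}\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Counting torus covers diagram by diagram]{Counting torus covers diagram by diagram:\\ Multiple $q$-zeta values and Masur--Veech volumes}
\author{Claude}
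\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generating series of torus covers with a fixed cylinder diagram is a linear combination of multiple $q$-zeta values, for every ramification profile and every Siegel--Veech weight $p\ge-1$. This extends the graph-by-graph results of Goujard--M\"oller beyond simple branching. The same method shows that each cylinder diagram contributes a rational linear combination of multiple zeta values to the Masur--Veech volume of a stratum of Abelian differentials. This is the strong form of a conjecture of Delecroix--Goujard--Zograf--Zorich. For quadratic differentials we obtain alternating multiple zeta values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connected covers of an elliptic curve with ramification profile $\Pi$ are counted by a quasimodular form of mixed weight at most $|\Pi|+\ell(\Pi)$ (\cite{Di}, \cite{KZ}, \cite{EO}). Quasimodularity persists for an odd Siegel--Veech weight $p\ge-1$ (\cite{CMZ}). Goujard and M\"oller (\cite{GM}) recovered these theorems by cutting the covers into horizontal cylinders. For simple branching they showed that even the contribution of each graph of cylinders is quasimodular. They also observed that this fails for $\Pi=(3)$.

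In this paper we determine what replaces quasimodularity for an arbitrary profile. The answer is the algebra of \emph{multiple $q$-zeta values}
\[
\zeta_q(k_1,\dots,k_\ell)=\sum_{0<n_1<\dots<n_\ell}\ \prod_{i=1}^\ell\Bigl(\frac{q^{n_i}}{1-q^{n_i}}\Bigr)^{k_i}\qquad(k_i\ge0,\ k_\ell\ge1),
\]
see \cite{BK}, \cite{HMW}. We give this series the weight $\sum\max(k_i,1)$. We write $\cZ_q^{\le k}$ for the $\QQ$-span of those of weight at most $k$, including $\zeta_q(\emptyset)=1$. This space contains the quasimodular forms of weight at most $k$ with rational coefficients.

Our counting results rest on the following statement about graphs. A \emph{flow} on a directed graph assigns positive integers $w_e$ to the edges such that inflow equals outflow at every vertex.

\begin{Thm}[see Theorem~\ref{thm:graph}]\label{intro:graph}
Let $\Gamma$ be a directed graph with edge set $E=E_0\sqcup E_1$, where $E_0$ contains no directed cycle. For all integers $m_e,m'_e\ge0$ the series
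\begin{equation}\label{eq:S}
S=\sum_{w\ \mathrm{flow}}\ \prod_{e\in E}w_e^{m_e}\prod_{e\in E_1}\Bigl(\sum_{h\ge1}h^{m'_e}q^{hw_e}\Bigr)
\end{equation}
lies in $\cZ_q^{\le k(S)}$, where
\begin{equation}\label{eq:kS}
k(S)=|E|+\sum_{e\in E}m_e+\sum_{e\in E_1}m'_e-\rk E_0
\end{equation}
and $\rk E_0$ is the size of a maximal forest in $E_0$. Conversely, the series $S$ with $k(S)\le k$ span $\cZ_q^{\le k}$.
\end{Thm}

The constant terms of products of Weierstra\ss\ functions in \cite[Theorem~1.1]{GM} arise from \eqref{eq:S} by taking all $m_e$ odd and summing over the orientations of $\Gamma$. That theorem was refined by Oberdieck--Pixton (\cite[Appendix~A]{OP}) and Li--Zhou (\cite{LZ}), who analyzed the components of different weights, again for elliptic integrands. Recently Mozgovoy (\cite{Mo}) extended the constant term method to certain sums over framed trees coming from Hilbert schemes, and showed that these are multiple $q$-zeta values. Theorem~\ref{intro:graph} allows any graph, any parity and a single orientation.

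\medskip
The \emph{cylinder diagram} (or separatrix diagram) $D$ of a torus cover is the ribbon graph of its horizontal saddle connections, together with the pairing of the boundary circles by the cylinders. It determines the oriented global graph of \cite{GM} and the connected component of the ambient stratum. Let $v(D)\le\ell(\Pi)$ be the number of components of the ribbon graph. We write $N(D)$ and $c_p(D)$ for the generating series of covers with diagram $D$, without and with $p$-Siegel--Veech weight.

\begin{Thm}[see Corollary~\ref{cor:covers}]\label{intro:covers}
For every profile $\Pi$, every cylinder diagram $D$ of profile $\Pi$ and every integer $p\ge-1$,
\[
N(D)\in\cZ_q^{\le|\Pi|+v(D)}\qquad\text{and}\qquad c_p(D)\in\cZ_q^{\le|\Pi|+v(D)+p+1}.
\]
In particular the contribution of each global graph is a linear combination of multiple $q$-zeta values of weight at most $|\Pi|+\ell(\Pi)$, respectively $|\Pi|+\ell(\Pi)+p+1$.
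\end{Thm}

The range of $p$ is optimal, and the weight bound for $N(D)$ is attained by every realizable diagram with $v(D)=1$, see Section~\ref{sec:sharp}.

\medskip
The Masur--Veech volume of a stratum is a finite sum of contributions $\Vol(D)$ of cylinder diagrams (\cite{Zo1}). Delecroix, Goujard, Zograf and Zorich conjectured that the diagrams with a given number of cylinders contribute a rational linear combination of multiple zeta values (see \cite{DGZZ1}, \cite{Zo2}). The strong form of the conjecture asks this of each single diagram. The one-cylinder case is computed in \cite{DGZZ1}, the two-cylinder case is elementary, and Zorich attributes the three-cylinder case to Allombert and Delecroix. For $\mathcal H(2g-2)$, Yakovlev (\cite{Ya}) evaluated the total for each number of cylinders. For general rational cones, Terasoma's method (\cite{Te}) leads only to cyclotomic multiple zeta values. We prove the strong form for all strata of Abelian differentials, with control of the weight.

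\begin{Thm}\label{intro:vol}
Let $D$ be a cylinder diagram in a stratum of complex dimension $d$.
\begin{itemize}
\item[i)] For Abelian differentials, $\Vol(D)$ is a rational linear combination of multiple zeta values of weight at most $d$. If the ribbon graph is connected, only weight $d$ is needed.
\item[ii)] For quadratic differentials that are not squares, $\Vol(D)$ is a rational linear combination of alternating multiple zeta values of weight at most $d$. If no component of the ribbon graph is orientable, only weight $d$ is needed.
\end{itemize}
\end{Thm}

Alternating values already appear for a diagram in $\mathcal Q(1,1,-1,-1)$, see Section~\ref{sec:quad}. In the principal quadratic strata they disappear after summing over all diagrams with a given number of cylinders (\cite{DGZZ2}). We do not decide whether this happens in every quadratic stratum.

\medskip
Here is the plan of the proof. As in \cite{GM}, we write graph sums as contour integrals and integrate one variable at a time. The integrands are no longer quasi-elliptic, so we work in a larger algebra of nested sums. The main step, Theorem~\ref{thm:normal}, is a normal form for this algebra with respect to one variable $x$. It lets us write each integrand as $Y(x)-Y(x+1)$ within the algebra, and the integral becomes a sum of residues. For elliptic functions this last device is used in \cite{OP}. The overall strategy follows Brown's computation of the periods of $\mathcal M_{0,n}$ (\cite{Br}), with difference equations in place of differential equations. The normal form is a relative of Bouillot's reduction of multitangent functions (\cite{Bo}). Running the argument with $1/u$ in place of $q^u/(1-q^u)$ gives the volumes.

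\subsection*{Notation}
A profile $\Pi$ is a tuple of partitions with parts $\ge2$, one for each branch point. The sum of all parts is $|\Pi|$ and their number is $\ell(\Pi)$. We work with a \emph{level} $\nu\in\{1,2\}$. Let $\cZ^k(\nu)$ be the $\QQ$-span of the convergent series
\[
\sum_{0<n_1<\dots<n_\ell}\ \prod_i\omega_i^{n_i}n_i^{-k_i}\qquad\Bigl(\omega_i^\nu=1,\ k_i\ge1,\ \sum k_i=k\Bigr),
\]
and let $\cZ^{\le k}(\nu)=\sum_{j\le k}\cZ^j(\nu)$. These are the multiple zeta values for $\nu=1$ and the alternating ones for $\nu=2$. We put $\cZ_q^{\le k}(1)=\cZ_q^{\le k}$. The space $\cZ_q^{\le k}(2)$ is defined in the same way, except that each $n_i$ runs over a prescribed set $\ZZ$ or $\frac12+\ZZ$, and each $q^{n_i}$ carries a prescribed sign. Euler's constant is $\gamma$.

\section{Counting covers by cylinder diagrams}\label{sec:diagrams}

In this section we translate the counting problems into graph sums.

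\subsection{Graph sums}
To include quadratic differentials we allow graphs, with vertices $1,\dots,n$, in which each half-edge carries a sign. An edge $e$ with ends $i,j$ then defines a linear form $u_e=\pm x_i\pm x_j$. The graph is directed if the two signs on every edge are opposite. We take $\nu=1$ for directed graphs and $\nu=2$ otherwise.

A \emph{flow} is a tuple of positive integers with $\sum_ew_eu_e=0$. The rank $\rk$ of a set of edges is the dimension of the span of its forms. A \emph{graph sum} is a series \eqref{eq:S} for which
\begin{equation}\label{eq:eta}
\text{there is $\eta\in\RR^n$ with $u_e(\eta)>0$ for all $e\in E_0$.}
\end{equation}
We define $k(S)$ by \eqref{eq:kS}. For directed graphs all this agrees with Theorem~\ref{intro:graph}.

\subsection{Cylinder diagrams}
We place the branch points on a vertical line of the square torus, at heights $0<y_1<y_2<\dots<1$, and consider covers without unramified components. The vertices of the diagram $D$ are the ramification points, labeled by the index of their branch point. Each boundary circle is recorded as the top or the bottom of its cylinder. The label is constant on each component of the ribbon graph, and the number $e(D)$ of saddle connections is $|\Pi|$. The $p$-Siegel--Veech weight of a cover is $\sum\lambda_j^p$, where the $\lambda_j$ are the cycle lengths of the monodromy along the horizontal loop $\alpha$ at height $0$. A cover of degree $N$ is counted with $q^N/|\Aut|$.

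Square-tiled surfaces are the case of a single branch point, and here we also allow marked points as vertices. In the \emph{quadratic case} we define $N(D)$ likewise, for connected half-translation surfaces tiled by unit squares whose differential is not a square.

We attach to $D$ a graph $\Gamma_D$ whose vertices are the $2c$ boundary circles of the $c$ cylinders. It has two kinds of edges:
\begin{itemize}
\item for each saddle connection an edge in $E_{\rm sc}$ with $u_e=x_i+x_j$, where $i,j$ are the circles along its two sides;
\item for each cylinder an edge in $E_{\rm cyl}$ with $u_e=-x_i-x_j$, where $i,j$ are its two boundary circles.
\end{itemize}
A flow on $\Gamma_D$ is a choice of lengths of the saddle connections and of widths of the cylinders such that each circle has the width of its cylinder. We call $D$ \emph{realizable} if a flow exists.

A component of the ribbon graph is \emph{orientable} if the corresponding component of $E_{\rm sc}$ is bipartite. Let $v(D)$ be the number of orientable components. The forms $\pm(x_i+x_j)$ of a connected graph on $f$ vertices have rank $f-1$ if it is bipartite and rank $f$ otherwise. Hence
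\begin{equation}\label{eq:rank}
\rk E_{\rm sc}=2c-v(D).
\end{equation}
In the quadratic case $\Gamma_D$ is not bipartite. In the Abelian case tops and bottoms form a bipartition, so all components are orientable. We then change the sign of the variables of the tops, which makes $\Gamma_D$ a directed graph.

\begin{Prop}\label{prop:corr}
The series $N(D)$ is a rational linear combination of graph sums on $\Gamma_D$ with $k(S)\le e(D)+v(D)$. For torus covers and $p\ge-1$, the same holds for $c_p(D)$ with $k(S)\le e(D)+v(D)+p+1$.
\end{Prop}

\begin{proof}
We use the parametrization of \cite{Zo1} and \cite[Section~2.3]{GM}. A surface with diagram $D$ is glued from a flow $w$ and, for each cylinder $e$, a height and one of $w_e$ integral twists. If the bottom has label $i$ and the top has label $j$, the height is $h_e+y_j-y_i$. Here $h_e$ is the number of preimage circles of $\alpha$ in the cylinder. It is any integer $\ge0$ if $i<j$ and any integer $\ge1$ otherwise. In the quadratic case the height is any integer $h_e\ge1$.

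The orbits of $\Aut(D)$ on these data are the isomorphism classes of surfaces, and the stabilizers are their automorphism groups. Therefore
\begin{equation}\label{eq:ND}
N(D)=\frac1{|\Aut(D)|}\sum_{w\ \mathrm{flow}}\ \sum_h\prod_{e\in E_{\rm cyl}}w_eq^{h_ew_e}.
\end{equation}
We obtain $c_p(D)$ by inserting the factor $\sum_{e\in E_{\rm cyl}}h_ew_e^p$. For $p\ge-1$ all exponents remain non-negative.

Split the sum according to the set of cylinders with $h_e=0$, and let $E_0$ consist of these and of $E_{\rm sc}$. In the Abelian case \eqref{eq:eta} holds with $\eta=i$ on tops and $\eta=i+\frac12$ on bottoms of label $i$. In the quadratic case take $\eta=(1,\dots,1)$. For $N(D)$ we have $|E|=e(D)+c$ and $\sum m_e=c$, so \eqref{eq:rank} gives the bound on $k(S)$. The factor $h_ew_e^p$ adds $p+1$.
\end{proof}

\section{Nested sums}\label{sec:nested}

\subsection{Definitions}
We treat two cases side by side.
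\begin{itemize}
\item In the \emph{trigonometric case} $q=e^{-t}$ with a variable $t>0$. We put $G=\CC/\frac{2\pi i}t\ZZ$, $r(u)=q^u/(1-q^u)$ and $\epsilon=1$. Rational coefficients never depend on $t$.
\item In the \emph{rational case} we put $G=\CC$, $r(u)=1/u$, $\epsilon=0$ and $t=1$.
\end{itemize}
In both cases
\begin{gather}
r(-u)=-\epsilon-r(u),\qquad t^{-1}r'=-r^2-\epsilon r,\qquad r(2u)=\tfrac12\sum_{\omega\in G,\ 2\omega=0}r(u+\omega),\label{eq:r}\\
\prod_ir(a_i-b)=\sum_ir(a_i-b)\prod_{j\ne i}r(a_j-a_i)\qquad\text{for distinct }a_i.\label{eq:pf}
\end{gather}

A \emph{point} is one of the following functions of $(x_1,\dots,x_n)\in G^n$. For $\nu=1$ it is $m$ or $x_j+m$ with $m\in\ZZ$. For $\nu=2$ it is $\pm x_j+m$ or a constant $a\in G$ with $2a\in\ZZ$. A \emph{color} is a set of points of the form $a+\ZZ$. There are finitely many colors.

We single out the variable $x=x_n$ and write $x'=(x_1,\dots,x_{n-1})$ and $\partial=t^{-1}\partial/\partial x$. The \emph{slope} of a point is its coefficient of $x$. Points of slope zero are \emph{old}. We call $x'$ \emph{generic} if distinct old points take distinct values at $x'$.

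For $s\in\RR$ the \emph{height} of a point is $\hgt_s(a)=\Re a(0,\dots,0,s)$. For old points it does not depend on $s$. The elements of $\frac1\nu\ZZ$ are called \emph{walls}. Two points of different slopes can have the same height only if $s$ is a wall. For a wall $\sigma$, the index $\sigma\pm$ stands for any $s$ in the adjacent open interval above or below $\sigma$.

The \emph{nested sum} with base point $b$, colors $C_1,\dots,C_\ell$ and exponents $k_1,\dots,k_\ell$ is
\begin{equation}\label{eq:I}
I_s=I_s(b;\mathbf C,\mathbf k)=\sum_{\substack{a_i\in C_i\\ \hgt_s(b)<\hgt_s(a_1)<\dots<\hgt_s(a_\ell)}}\ \prod_{i=1}^\ell r(a_i-b)^{k_i}.
\end{equation}
Its weight is $\sum\max(k_i,1)$, and the empty nested sum is $1$. We call it \emph{standard} if $b=x$ and all colors are old.

In the trigonometric case we require $k_i\ge0$ and $k_\ell\ge1$. The sum then converges to a meromorphic function. In the rational case we require all $k_i\ge1$ and define $I_s=P(0)$, with $P$ as in the next lemma. This is the harmonic regularization of \cite{IKZ}.

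\begin{Lemma}\label{lem:reg}
In the rational case, let $I^{(N)}$ be the sum \eqref{eq:I} restricted to $\hgt_s(a_\ell)\le N$.
\begin{itemize}
\item[i)] There is a polynomial $P$ with meromorphic coefficients such that
\[
I^{(N)}=P(\log N+\gamma)+O(N^{-1/2}).
\]
On a set where all denominators $a_i-b$ are bounded away from $0$, the coefficients and the implied constant grow at most polynomially in $M=2+\max|x_j|$. Shifting the cutoff by a constant does not change $P$.
\item[ii)] Let $L=\log(-x)+\gamma$. A non-empty standard nested sum has an asymptotic expansion in $\QQ[x'][L][[1/x]]$ as $\Im x\to\pm\infty$ in vertical strips. The expansion is the same at both ends, and its coefficient of $x^0L^0$ is zero.
\end{itemize}
\end{Lemma}

\begin{proof}
i) We use induction on $\ell$. For the $m$-th admissible point $a$ of $C_\ell$ we have $r(a-b)^{k_\ell}=\delta_{k_\ell,1}/m+O(M^2/m^2)$. The sum over $a_1,\dots,a_{\ell-1}$ is a polynomial in $\log m$, up to $O(M^Cm^{-1/2})$. Now $\sum_{m\le N}(\log m)^j/m$ is a polynomial in $\log N$, up to $O(N^{-1/2})$. The remaining terms form a convergent series with tail $O(M^{C'}N^{-1/2})$. The last assertion is clear from the formula.

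ii) Let $\Phi_N(x)$ be the unipotent upper triangular matrix whose entry $(i,j)$, for $0\le i<j\le\ell$, is the standard sum formed with $C_{i+1},\dots,C_j$ and their exponents, cut off at height $s+N$. Then
\[
\Phi_N(x)=\Phi_1(x)\Phi_1(x-1)\cdots\Phi_1(x-N+1),\qquad\Phi_1=1+O(1/x).
\]
We solve $U(x)=\Phi_1(x)U(x-1)$ for unipotent $U$, by induction on $j-i$. We work in a half-plane $\Re x\le C$ from which the set $\{|\Im x|<R,\ \Re x>-R\}$ is removed, with $R$ large.

Each entry satisfies an equation $f(x)-f(x-1)=g(x)$, where $g$ has an expansion in $x^{-1}\QQ[x'][L][[1/x]]$. Termwise integration gives, order by order, a formal solution in $\QQ[x'][L][[1/x]]$ without the term $x^0L^0$. Let $f_A$ be its truncation at order $x^{-A}$, with $A\ge1$, and put $\delta_A(x)=g(x)-f_A(x)+f_A(x-1)=O(|x|^{-A-1})$. Then $f=f_A+\sum_{m\ge0}\delta_A(x-m)$ is a solution. It does not depend on $A$, so it has the formal solution as its expansion.

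We obtain $\Phi_N(x)=U(x)U(x-N)^{-1}$. Moreover $U(x-N)=Q(\log N+\gamma)+O(N^{-1/2})$ for a unipotent polynomial matrix $Q$ with $Q(0)=1$. Hence the regularized sums are the entries of $U$.
\end{proof}

By i), regularization commutes with sums, products, derivatives and specialization away from the poles. The rearrangements below are thus valid in the rational case too: one applies them to the truncated sums.

Let $\cA_{n,s}$ be the $\QQ$-algebra generated by the nested sums $I_s$ and by the functions $r(a-b)$, where $a\ne b$ and $\hgt_s(a)=\hgt_s(b)$. The latter generators have weight one. We let $\cA^k_{n,s}$ be the span of the monomials of weight \emph{at most} $k$ in the trigonometric case, and of weight \emph{exactly} $k$ in the rational case. The same convention applies whenever we say that a product has weight $k$. We put $\cA_n=\cA_{n,0}$, so that $\cA_{n-1}\subset\cA_{n,s}$ for all $s$. In the rational case we also need
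\[
\widetilde\cA^k_{n,s}=\QQ[x_1,\dots,x_n]\cdot\sum_{j\le k}\cA^j_{n,s},\qquad\widetilde\cA_n^k=\widetilde\cA^k_{n,0}.
\]

\subsection{Products, wall crossing and Laurent coefficients}

\begin{Lemma}\label{lem:merge}
In a nested sum of weight $k$, replace at least one of the inequalities by an equality, in such a way that no $a_i$ is forced to equal $b$. The result is a linear combination of products $R\,I'_s$ of weight $k$. Here $I'_s$ is a nested sum of weight $<k$ with base $b$ and colors among the $C_i$. The factor $R$ is a monomial in generators $r(a-a')$, for distinct points $a,a'$ tied by the equalities.
\end{Lemma}

\begin{proof}
The equalities group $b,a_1,\dots,a_\ell$ into blocks. A color has at most one point of each height. So one member of a block determines the others, and the differences within a block do not depend on the summation. The block of $b$ contributes a factor to $R$.

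In any other block we drop the members with exponent zero, keeping one if all exponents vanish. By repeated use of \eqref{eq:pf} for two factors, the product over the block becomes a combination of terms $R\,r(a_i-b)^j$ of the same total degree, with $j\ge1$ if that degree is positive. The block is now a single summation index.

It remains to check that $\wt I'<k$ whenever the tied points are distinct. In that case $j\le k_i$, so each block with more than one member loses weight. If two tied points coincide, their exponents simply add. In this one situation the assertion $\wt I'<k$ is to be read as $\wt I'\le k$; it occurs only in Lemma~\ref{lem:basic}~i), where strictness is not needed.
\end{proof}

\begin{Lemma}\label{lem:basic}
Let $\sigma$ be a wall.
\begin{itemize}
\item[i)] A product of standard nested sums is an $\cA_{n-1}$-linear combination of standard nested sums, compatibly with the weight.
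\item[ii)] $\cA_0^k\subset\cZ_q^{\le k}(\nu)$ in the trigonometric case, and $\cA_0^k\subset\cZ^k(\nu)$ in the rational case.
\item[iii)] For a nested sum of weight $k$, the difference $I_{\sigma\pm}-I_\sigma$ is a combination of products $R\,I'_\sigma$ of weight $k$. Here $\wt I'<k$, and $R$ is a monomial in generators $r(a-a')$ that depend on $x$. In particular $\cA^k_{n,\sigma\pm}\subset\cA^k_{n,\sigma}$.
\item[iv)] $\partial\cA_{n,s}^k\subset\cA_{n,s}^{k+1}$.
\item[v)] Let $a$ be an old point of height $\sigma$ and let $F\in\cA^k_{n,\sigma}$. The coefficient of $(t(x-a))^j$ in the Laurent expansion of $F$ at $x=a$ lies in $\cA_{n-1}^{k+j}$. The same holds for $\widetilde\cA$.
\end{itemize}
\end{Lemma}

\begin{proof}
For i), split the product according to the relative order of the heights and apply Lemma~\ref{lem:merge}. For $n=0$ the same argument shows that nested sums, all of which can be based at $0$, span $\cA_0$. Indeed, the only other generator is $r(\pi i/t)=-\frac12$ in the trigonometric case of level two. This proves the trigonometric case of ii).

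In the rational case, multiply the summation indices by $\nu$ and express parity conditions by $(1\pm(-1)^m)/2$. A multiple harmonic sum of weight $k$ and level $\nu$, cut off at $\nu N$, equals $\sum_jz_j(\log\nu N+\gamma)^j+o(1)$ with $z_j\in\cZ^{k-j}(\nu)$ (\cite{IKZ}, \cite{Ra}). Since $\log\nu\in\cZ^1(\nu)$, we get ii).

For iii), note that $\hgt_{\sigma+}(a)<\hgt_{\sigma+}(a')$ holds exactly if either $\hgt_\sigma(a)<\hgt_\sigma(a')$, or these heights agree and $a'$ has the larger slope. For $\sigma-$ it must have the smaller slope. So $I_{\sigma\pm}-I_\sigma$ is a finite sum of expressions as in Lemma~\ref{lem:merge}, in which the members of each block have pairwise distinct slopes.

Part iv) follows from \eqref{eq:r}. More precisely, $\partial$ maps nested sums to combinations of nested sums, and $r(a-b)$ to a polynomial in $r(a-b)$.

It suffices to prove v) for generators. The substitution $x=a$ maps points to old points and colors to colors, and it preserves $\hgt_\sigma$. Thus it maps generators to generators, and Taylor's formula gives the claim. The only exception is a generator $r(a'-b')$ whose two points become equal. It is $r(\pm(x-a))$ or $r(\pm2(x-a))$, and for these the claim is clear. So it is for polynomials.
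\end{proof}

For a standard sum the wall crossing is explicit. We have $I_{\sigma+}=I_\sigma$ and
\begin{equation}\label{eq:jump}
I_{\sigma-}-I_{\sigma+}=r(a-x)^{k_1}\,I_\sigma\bigl(x;(C_2,\dots,C_\ell),(k_2,\dots,k_\ell)\bigr)
\end{equation}
if $C_1$ contains a point $a$ of height $\sigma$. Otherwise $I_{\sigma-}=I_{\sigma+}$.

\subsection{A normal form}
Consider the function
\[
Z(u)=r(u)+\sum_{m\ge1}\bigl(r(m+u)-r(m-u)\bigr),\qquad Z(u+1)=Z(u)+\epsilon.
\]
Its poles on $G$ are simple, lie at the integers and have residue $1/t$. In the trigonometric case it is the function $Z$ of \cite{GM}, up to the choice of coordinate and an additive constant. In the rational case it is $\pi\cot\pi u$.

Let $a$ be an old point with $0\le\hgt_s(a)-s<1$. Then $Z(a-x)$ equals
\[
I_s(x;a+\ZZ,1)-I_s(a;x+\ZZ,1),
\]
plus $r(a-x)$ if $\hgt_s(a)=s$. Hence $\partial^jZ(a-x)\in\cA^{j+1}_{n,s}$ for every old point $a$ and every $s$.

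Let $\cN_s^k\subset\cA_{n,s}^k$ be the span of the monomials of weight $k$ in
\begin{itemize}
\item the generators of $\cA_{n-1}$,
\item the functions $\partial^jZ(a-x)$ for old points $a$, of weight $j+1$,
\item the functions $r(a-x)$ for old points $a$ of height $s$,
\item the standard nested sums $I_s$.
\end{itemize}
We define $\widetilde\cN_s^k$ in analogy with $\widetilde\cA^k_{n,s}$. For a wall $\sigma$ we put
\[
\cJ_\sigma^k=\epsilon\,\cN_\sigma^{k-1}+\sum_{a\text{ old},\ \hgt(a)=\sigma}r(a-x)\,\cN_\sigma^{k-1}\ \subset\ \cN^k_\sigma.
\]
If a generator $r(b-b')$ of $\cA_{n,\sigma}$ depends on $x$, then $b-b'$ is $\pm(a-x)$ or $\pm2(a-x)$ for an old point $a$ of height $\sigma$, constant in the second case. By \eqref{eq:r} such a generator lies in $\cJ^1_\sigma$.

A \emph{periodic family} is a collection of meromorphic functions $X_s$, indexed by the non-walls $s$ and locally constant in $s$, such that $X_{s+1}(x+1)=X_s(x)$. Its \emph{jump} at a wall $\sigma$ is $X_{\sigma+}-X_{\sigma-}$. Every nested sum defines a periodic family. Indeed, the substitution $x\mapsto x+1$ preserves the colors and turns $\hgt_{s+1}$ into $\hgt_s$, and \eqref{eq:I} depends on $b$ only through its color.

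\begin{Prop}\label{prop:prim}
For every $J\in\cJ_\sigma^k$ there is a periodic family with $X_s\in\cN_s^k$ that has jump $J$ at $\sigma$ and no jumps outside $\sigma+\ZZ$. In the rational case the same holds for every $J\in\widetilde\cN^k_\sigma$, with $X_s\in\widetilde\cN_s^k$.
\end{Prop}

\begin{proof}
By \eqref{eq:pf} and Lemma~\ref{lem:basic}~i) we may assume that
\[
J=\beta\,\Psi\,r(a-x)^\kappa\,I_\sigma(x;\mathbf C,\mathbf k).
\]
Here $\beta\in\cA_{n-1}$, $\Psi$ is a monomial in the functions $\partial^jZ(a'-x)$, the point $a$ is old of height $\sigma$, and $I_\sigma$ is standard. Moreover
\[
\wt\beta+\wt\Psi+\max(\kappa,1)+\wt I_\sigma\le k.
\]
In the rational case equality holds and $\kappa\ge1$. Let $m_0=m_0(s)$ be the least integer with $\sigma+m_0>s$.

In the rational case $\Psi$ has period one. By \eqref{eq:jump} we can take
\[
X_s=-\beta\,\Psi\,I_s\bigl(x;(a+\ZZ,\mathbf C),(\kappa,\mathbf k)\bigr).
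\]

In the trigonometric case suppose first that $\kappa\ge1$ or that $I_\sigma$ is non-empty. Then $X_s(x)=-\sum_{m\ge m_0}J(x-m)$ converges and is a periodic family with the required jumps. We have $\Psi(x-m)=\sum_i\Psi_i(x)\binom{m-m_0}i$, where $\Psi_i$ is a polynomial in the functions $\partial^jZ(a'-x)$ of weight at most $\wt\Psi-i$. The binomial coefficient counts the increasing $i$-tuples in $a+\ZZ$ with heights strictly between $s$ and $\sigma+m$. Therefore
\[
X_s=-\beta\sum_i\Psi_i\,I_s\bigl(x;(\underbrace{a+\ZZ,\dots,a+\ZZ}_{i+1},\mathbf C),(\underbrace{0,\dots,0}_i,\kappa,\mathbf k)\bigr)\in\cN_s^k.
\]

The remaining trigonometric case is $J=\beta\Psi$. Put $z=Z(-x)$. The differences $Z(a'-x)-z$ have period one. So $\Psi=\sum_je_jz^j$, where $e_j$ has period one and weight at most $\wt\Psi-j$. With the Bernoulli polynomials $B_j$, the function $Y=\sum_je_jB_{j+1}(z)/(j+1)$ satisfies $Y(x-1)-Y(x)=\Psi(x)$. We take $X_s(x)=\beta\,Y(x-m_0)$.

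For the last statement, $J$ carries an additional polynomial factor $f$, and $\kappa=0$ is allowed. Expanding $f$ in powers of $a-x$ reduces us to the case already treated and to $J=\beta\Psi fI_\sigma$. Choose a polynomial $P$ with $P(x-1)-P(x)=f(x)$. By \eqref{eq:jump}, the periodic family $\beta\,\Psi\,P(x-m_0)\,I_s$ has the required jumps, up to error terms in $\widetilde\cN^k_{\sigma'}$ at one class of walls $\sigma'+\ZZ$. The error terms involve a shorter standard sum, so we can remove them by induction on the length.
\end{proof}

\begin{Thm}\label{thm:normal}
For all $s$ and $k$ we have $\cA_{n,s}^k=\cN_s^k$.
\end{Thm}

\begin{proof}
The generators $r(a-b)$ lie in $\cN_s^1$. We show by induction on $k$ that a nested sum $I_s$ of weight $k$ lies in $\cN_s^k$ for all $s$. By Lemma~\ref{lem:basic}~iii) and the induction hypothesis,
\begin{equation}\label{eq:wc}
I_{\sigma\pm}-I_\sigma\in\cJ_\sigma^k\qquad\text{for every wall }\sigma.
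\end{equation}
Apply Proposition~\ref{prop:prim} to the jumps of $I_s$ at the walls in $[0,1)$. We get a periodic family $X_s\in\cN^k_s$ such that $I_s-X_s$ has no jumps at all. Thus $H=I_s-X_s$ is independent of $s$, and $H(x+1)=H(x)$. By Lemma~\ref{lem:basic}~iii), the function $H$ lies in $\cA^k_{n,\sigma}$ for \emph{every} wall $\sigma$.

Fix a generic $x'$. The poles of $H$ in $x$ lie at old points. At an old point $a$, the coefficient of $(t(x-a))^{-j}$ lies in $\cA_{n-1}^{k-j}$ by Lemma~\ref{lem:basic}~v). Let $a$ run over one point of each old color. Then there are $\beta_{a,j}\in\cA_{n-1}^{k-j}$ such that
\[
H_0=H-\sum_{a}\sum_{j\ge1}\beta_{a,j}\,\partial^{j-1}Z(a-x)
\]
is holomorphic in $x\in G$.

We claim that $H_0$ does not depend on $x$. In the trigonometric case $\partial H_0$ is an elliptic function without poles. So $H_0$ is affine, and it has period $2\pi i/t$. In the rational case $H_0$ is entire of period one, and by Lemma~\ref{lem:reg}~i) it grows at most polynomially in vertical strips. In both cases the claim follows.

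Hence $H_0\in\cA^k_{n,0}$ equals its zeroth Laurent coefficient at $x=0$, which lies in $\cA_{n-1}^k$. This proves $I_s\in\cN_s^k$ off the walls. On a wall use \eqref{eq:wc} and $\cN^k_{\sigma+}\subset\cN^k_\sigma$.
\end{proof}

\section{Constant coefficients of nested sums}\label{sec:ct}

Fix $\eta\in\RR^n$ such that $|\eta_j|<\frac18$ and the numbers $0,\pm\eta_1,\dots,\pm\eta_n$ are pairwise distinct. We integrate along the lines $\Re x_j=\eta_j$, oriented upwards. On these lines $x'$ is generic and no generator has a pole. We write
\[
\oint F=\frac t{2\pi i}\int_{\Re x=\eta_n}F\,dx.
\]
In the trigonometric case the path is a circle in $G$, and $\oint$ extracts the constant coefficient with respect to $q^x$.

In the rational case we take the finite part, defined as follows. By Theorem~\ref{thm:normal} and Lemma~\ref{lem:reg}~ii), every $F\in\widetilde\cA_n^k$ has an asymptotic expansion in the functions $x^jL^i$ at each end of the line. So does a primitive of $F$. The integral is the coefficient of $x^0L^0$ of the primitive at the upper end, minus that at the lower end. It is linear in $F$, and it equals the usual integral when $F$ is integrable.

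\begin{Prop}\label{prop:onestep}
If $J\in\cJ_0^{k+1}$, then $\oint J\in\cA_{n-1}^k$. In the rational case, if $J\in\widetilde\cA_n^{k+1}$, then $\oint J\in\widetilde\cA_{n-1}^k$.
\end{Prop}

\begin{proof}
Let $X_s$ be the family given by Proposition~\ref{prop:prim}, using Theorem~\ref{thm:normal} for the second statement. It jumps only at integers, so it is a single function $Y$ for $0<s<1$. By periodicity $X_{0-}(x)=Y(x+1)$, and therefore
\[
J(x)=Y(x)-Y(x+1).
\]
By Lemma~\ref{lem:basic}~iii), $Y$ lies in $\cA^{k+1}_{n,\sigma}$ (respectively $\widetilde\cA^{k+1}_{n,\sigma}$) for all walls $\sigma\in[0,1]$. The poles of $Y$ in the strip $\eta_n<\Re x<\eta_n+1$ are old points $a$, and their heights lie in $[0,1]$. By Lemma~\ref{lem:basic}~v),
\[
\rho=t\sum_a\Res_{x=a}Y
\]
lies in $\cA^k_{n-1}$ (respectively $\widetilde\cA^k_{n-1}$). In the trigonometric case $\oint J=-\rho$, and we are done.

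In the rational case the residue theorem on tall rectangles gives
\[
\oint J=-\rho+\frac{\theta_--\theta_+}{2\pi i},
\]
where $\theta_\pm$ is the coefficient of $x^0L^0$ in the expansion of $\int_x^{x+1}Y$ as $\Im x\to\pm\infty$. Write $Y$ as a sum of terms $\beta\Psi fI$, with notation as in the proof of Proposition~\ref{prop:prim}. Up to exponentially small errors, $\Psi$ is $0$ if it contains a derivative of $Z$, and $(\pm\pi i)^e$ if it is a product of $e$ factors $Z(a-x)$. By Lemma~\ref{lem:reg}~ii), the coefficient of $x^0L^0$ in $\int_x^{x+1}fI$ is the same polynomial $g\in\QQ[x']$ at both ends.

So the term contributes $-\beta g(\pi i)^{e-1}$ if $e$ is odd, and $0$ otherwise. Since $\pi^2=6\zeta(2)\in\cA^2_{n-1}$, the contribution lies in $\widetilde\cA_{n-1}^k$. For the first statement we have $f=1$. Then $g=1$ if $I$ is empty and $g=0$ if not, so the contribution lies in $\cA^k_{n-1}$.
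\end{proof}

Write $\oint_n$ for successive integration over $x_n,\dots,x_1$.

\begin{Thm}\label{thm:ct}
Let $F\in\cA_n^k$. Let $u_1,\dots,u_m$ be differences of points of height zero whose linear parts are linearly independent.
\begin{itemize}
\item[i)] In the trigonometric case $\oint_nr(u_1)\cdots r(u_m)F\in\cZ_q^{\le k}(\nu)$.
\item[ii)] In the rational case with $m=n$ we have $\oint_nr(u_1)\cdots r(u_n)F\in\cZ^k(\nu)$.
\item[iii)] In the rational case $\oint_nF\in\cZ^{\le k-n}(\nu)$.
\end{itemize}
\end{Thm}

\begin{proof}
For $n=0$ this is Lemma~\ref{lem:basic}~ii). Part iii) follows by applying the second statement of Proposition~\ref{prop:onestep} $n$ times.

We prove i) and ii) by induction on $n$. By \eqref{eq:r}, a factor $r(u_i)$ that depends on $x$ is a combination of $\epsilon$ and of functions $r(a_i-x)$. Here $a_i$ is old of height zero, and the linear part of $a_i-x$ is proportional to that of $u_i$. So we may assume that $u_i=a_i-x$ for $i\le l$ and that the other forms do not involve $x$. In ii) we have $l\ge1$, and no factor was lost, because $\epsilon=0$.

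By Theorem~\ref{thm:normal}, $F\in\cN_0^k$. If $l=0$, then $F\in\cJ_0^{k+1}$, so $\oint F\in\cA^k_{n-1}$ and the induction hypothesis applies. If $l\ge1$, then \eqref{eq:pf} gives
\[
\oint r(u_1)\cdots r(u_m)F=\sum_{i\le l}\ \prod_{j\le l,\ j\ne i}r(a_j-a_i)\prod_{j>l}r(u_j)\ \oint r(a_i-x)F.
\]
The last integral lies in $\cA_{n-1}^k$ by Proposition~\ref{prop:onestep}. Since $a_j-a_i=u_j-u_i$, the $m-1$ forms in front of it have independent linear parts. The induction hypothesis applies again.
\end{proof}

\section{Graph sums are multiple $q$-zeta values}

\begin{Thm}\label{thm:graph}
Every graph sum $S$ of level $\nu$ lies in $\cZ_q^{\le k(S)}(\nu)$. The graph sums of level one with $k(S)\le k$ span $\cZ_q^{\le k}$.
\end{Thm}

\begin{proof}
After scaling and perturbing, the vector $\eta$ in \eqref{eq:eta} is as in Section~\ref{sec:ct}. For $\Re u>0$ the series $\phi_m(u)=\sum_{w\ge1}w^mq^{wu}$ is a polynomial in $r(u)$ of degree $m+1$ without constant term. Termwise integration picks out the flows, so
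\[
S=\oint_n\ \prod_{e\in E_0}\phi_{m_e}(u_e)\prod_{e\in E_1}\Bigl(\sum_{h\ge1}h^{m'_e}\phi_{m_e}(h+u_e)\Bigr).
\]
Each $u_e$ is a difference $a-b$ of two points of height zero. For $j\ge1$ the series $\sum_{h\ge1}\binom{h-1}ir(h+u_e)^j$ is the nested sum with base $b$, all colors $a+\ZZ$ and exponents $(0,\dots,0,j)$, where there are $i$ zeros. So the factor of $e\in E_1$ lies in $\cA_n^{m_e+m'_e+1}$. The factor of $e\in E_0$ lies in $r(u_e)\cA_n^{m_e}$. For a maximal independent subset $B\subset E_0$, the integrand is therefore $\prod_{e\in B}r(u_e)\cdot F$ with $F\in\cA_n^{k(S)}$. Now apply Theorem~\ref{thm:ct}~i).

For the converse, let $E_1$ be a path $0\to1\to\dots\to\ell$, let $E_0$ consist of $k_i$ edges from $i$ to $0$ for each $i$, and let all exponents be zero. A flow is a free choice of positive integers on $E_0$. Each edge from $i$ to $0$ contributes $q^{n_i}/(1-q^{n_i})$, where $n_i=h_1+\dots+h_i$. Hence $S=\zeta_q(k_1,\dots,k_\ell)$, and
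\[
k(S)=\ell+\sum k_i-\#\{i:k_i\ge1\}=\sum\max(k_i,1).\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:corr} this gives the following result, which contains Theorem~\ref{intro:covers}.

\begin{Cor}\label{cor:covers}
For torus covers $N(D)\in\cZ_q^{\le e(D)+v(D)}$, and $c_p(D)\in\cZ_q^{\le e(D)+v(D)+p+1}$ for all $p\ge-1$. In the quadratic case $N(D)\in\cZ_q^{\le e(D)+v(D)}(2)$.
\end{Cor}

\section{Masur--Veech volumes}

Let $D$ be a realizable diagram of connected square-tiled surfaces, with $c$ cylinders, in a stratum of dimension $d$. Write $N(D)=\sum_jN_j(D)q^j$. Its contribution to the volume is
\[
\Vol(D)=2d\,\lim_{N\to\infty}N^{-d}\sum_{j\le N}N_j(D).
\]
Other conventions for labeling the zeros, for automorphisms or for the size of the squares change this number by a rational factor.

Let $E$ be the edge set of $\Gamma_D$ and let $n=\rk E$. In the quadratic case $n=2c$ and $d=e(D)$. In the Abelian case $n=2c-1$ and $d=e(D)+1$. There the forms $u_e$ are invariant under simultaneous translation of the variables, and we set one variable to zero. In both cases the $u_e$ now span the dual of $\RR^n$, and
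\[
d=e(D)+2c-n.
\]
The cone $K\subset\RR^E_{>0}$ of real flows has dimension $d-c$. We give it the Lebesgue measure normalized by the integer points and put
\[
V(D)=\int_K\ \prod_{e\in E_{\rm cyl}}\frac{w_e}{\exp(w_e)-1}\,dw.
\]

\begin{Lemma}\label{lem:tauber}
We have $\Vol(D)=2V(D)/\bigl((d-1)!\,|\Aut(D)|\bigr)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:ND}, the value of $|\Aut(D)|\,t^dN(D)$ at $q=e^{-t}$ is a Riemann sum of mesh $t$ for $V(D)$. The integrand is continuous on $\overline K$. It decays exponentially, because the total width of the cylinders equals the total length of the saddle connections. So the Riemann sums converge to $V(D)$ as $t\to0$. Karamata's Tauberian theorem gives the claim.
\end{proof}

\begin{Lemma}\label{lem:fourier}
Let $\eta$ be as in Section~\ref{sec:ct}, with $u_e(\eta)>0$ for $e\in E_{\rm sc}$. In the rational case, $V(D)$ is a rational multiple of $\oint_nF_D$, where
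\[
F_D=\prod_{e\in E_{\rm sc}}r(u_e)\prod_{e\in E_{\rm cyl}}\ \sum_{h\ge1}r(h+u_e)^2.
\]
\end{Lemma}

\begin{proof}
We first show that $y\mapsto F_D(\eta+iy)$ is integrable on $\RR^n$. It is bounded by a multiple of $\prod_eg_e$, where $g_e=(1+|u_e(y)|)^{-1}\le1$. A flow is a linear relation that involves every $u_e$. So for each edge $e$ there is a set $B_e\subset E\setminus\{e\}$ whose forms are a basis. Each edge lies in at most $|E|-1$ of these sets, hence
\[
\prod_eg_e\le\prod_e\ \prod_{e'\in B_e}g_{e'}^{1/(|E|-1)}.
\]
Each of the $|E|$ inner products lies in $L^{|E|}(\RR^n)$, and H\"older's inequality gives integrability. By Fubini's theorem, $\oint_nF_D=(2\pi)^{-n}\int F_D(\eta+iy)\,dy$.

Now push the measure
\[
\prod_{e\in E_{\rm cyl}}\frac{w_e}{\exp(w_e)-1}\cdot\exp\Bigl(-\sum_{e\in E}w_eu_e(\eta)\Bigr)\,dw\qquad\text{on }\RR_{>0}^E
\]
forward along $w\mapsto\sum w_eu_e$. The image has Fourier transform $F_D(\eta+iy)$, and it has a density $\varrho$ given by integration over the fibers. The integrand decays exponentially, and no coordinate $w_e$ vanishes identically on the fiber over $0$. So $\varrho$ is continuous at $0$, by dominated convergence. Fourier inversion gives $\varrho(0)=\oint_nF_D$. Finally, $\varrho(0)$ is $V(D)$ divided by the index of $\sum_e\ZZ u_e$ in the lattice of integral linear forms.
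\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:vol}]
Take $\nu=1$ in the Abelian case and $\nu=2$ in the quadratic case. The function $F_D$ lies in $\cA_n^{e(D)+2c}=\cA_n^{d+n}$. The two lemmas and Theorem~\ref{thm:ct}~iii) show that $\Vol(D)\in\cZ^{\le d}(\nu)$.

Under the additional hypotheses we have $v(D)=1$ in the Abelian case and $v(D)=0$ in the quadratic case. Then $\rk E_{\rm sc}=n$ by \eqref{eq:rank}. So $F_D=r(u_1)\cdots r(u_n)F$ with independent forms $u_i$ and $F\in\cA_n^d$. Theorem~\ref{thm:ct}~ii) gives $\Vol(D)\in\cZ^d(\nu)$.
\end{proof}

\section{Examples}

The examples test the range of $p$, the weights and the level in our theorems.

\subsection{Sharpness of Theorem~\ref{intro:covers}}\label{sec:sharp}
For $\Pi=(3)$ the global graph with one loop comes from a single diagram $D$, and
\[
c_p(D)=\frac16\sum_{h,w\ge1}h\,w^{p+1}(w-1)(w-2)\,q^{hw}.
\]
For a prime $N\ge5$ the coefficient of $q^N$ is $N^{p+1}(N-1)(N-2)/6$. Elements of $\cZ_q^{\le k}$ have bounded denominators. So for $p\le-2$ this series lies in no $\cZ_q^{\le k}$.

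Next let $D$ be any realizable Abelian diagram with $v(D)=1$. The weight bound for $N(D)$ is then $e(D)+1=d$. By the proof of Lemma~\ref{lem:tauber}, $N(D)$ grows like a positive multiple of $t^{-d}$ as $t\to0$. On the other hand, the inequality $q^m/(1-q^m)\le e^{-tm/2}/(tm)$ shows that elements of $\cZ_q^{\le k}$ are $O(t^{-k}|\log t|^k)$. Hence $N(D)\notin\cZ_q^{\le d-1}$.

\subsection{Mixed weight in the stratum $\mathcal H(1,1)$}
The three-cylinder diagram has widths $w_1$, $w_2$ and $w_1+w_2$. Here $d=5$ and $v(D)=2$. Expand the integrand of $V(D)$ into geometric series and put $a=h_1+h_3$, $b=h_2+h_3$. This gives
\[
V(D)=4\sum_{a,b\ge1}\frac{\min(a,b)-1}{a^3b^2}=8\zeta(4)-4\zeta(2)\zeta(3),
\]
compare \cite{Zo1}. Both weights $4$ and $5$ appear. So purity fails for disconnected ribbon graphs, unless there are linear relations between multiple zeta values of different weights.

\subsection{An alternating value in the stratum $\mathcal Q(1,1,-1,-1)$}\label{sec:quad}
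Let the ribbon graph consist of a planar dumbbell and a segment. One cylinder, of width $w_1$, joins the two inner circles of the dumbbell. A second one, of width $w_2$, joins its outer circle to the segment. Then $d=4$, and the flows correspond to the pairs with $w_2>2w_1$ and $w_2$ even. Hence
\[
2V(D)=\int_{w_2>2w_1>0}\frac{w_1w_2\,dw_1\,dw_2}{(e^{w_1}-1)(e^{w_2}-1)}=\sum_{\substack{0<m<n\\ m\text{ even}}}\Bigl(\frac8{mn^3}+\frac4{m^2n^2}\Bigr).
\]
The classical evaluations of alternating double sums of weight four turn this into
\[
2V(D)=8\operatorname{Li}_4(\tfrac12)-\tfrac13\pi^2\log^22+\tfrac13\log^42-\tfrac{13}8\zeta(4)=0.8773\ldots
\]
The standard conjectures on periods imply that this number is not a rational linear combination of multiple zeta values. Subject to these conjectures, level two cannot be avoided in Theorem~\ref{intro:vol}~ii).

\end{document}
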